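# A short proof of the relation between the CGP and WRT invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantino, Geer and Patureau-Mirand proved that their invariant $\mathsf N^0_r$ equals $|H_1|$ times the Witten–Reshetikhin–Turaev invariant for surgeries on knots. We give a short proof: color a meridian of the knot by a module whose highest weight tends to zero, and apply the Hopf link formula. The same argument proves their conjecture that the identity holds for every 3-manifold, colored ribbon graph and compatible mod 2 class.

## 1. Results

Fix an integer $r\ge2$ not divisible by 4. All 3-manifolds are closed, connected and oriented. Write $|H_1(M)|$ for the order of $H_1(M;\mathbb Z)$, or for $0$ if this group is infinite. The invariants $\mathsf N^0=\mathsf N^0_r$ and $\mathrm{WRT}=\mathrm{WRT}_r$ are recalled in Section 2.

The main theorem of Costantino, Geer and Patureau-Mirand [2] and its companion vanishing theorem are as follows.

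**Theorem A.** *Let $M$ be obtained by surgery on a knot $K\subset S^3$ with framing $f\neq0$, and let $\omega\in H^1(M;\mathbb Z/2\mathbb Z)$. Then*
$$\mathsf N^0(M,\emptyset,\omega)=|f|\,\mathrm{WRT}(M,\emptyset,\omega).$$

**Theorem B.** *If $(M,T,\omega)$ is any compatible triple with $b_1(M)>0$, then $\mathsf N^0(M,T,\omega)=0$.*

They conjectured the following general statement [2, Conjecture 1].

**Theorem C.** *For every compatible triple with $\omega\in H^1(M\setminus T;\mathbb Z/2\mathbb Z)$,*
$$\mathsf N^0(M,T,\omega)=|H_1(M)|\,\mathrm{WRT}(M,T,\omega).$$

**Previous work.** The only earlier proof of Theorem A in this generality that I know is the one in [2]. It has four parts:

1. Laurent polynomiality and quasi-periodicity of the Akutsu–Deguchi–Ohtsuki invariant;
2. extension of the invariant of a 2-cable across the singular colors;
3. rearrangement of a double sum so that its poles cancel in pairs;
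4. comparison of normalizations by Gauss sums.

There is also a route through Hennings invariants. Chen, Kuppum and Srinivasan [3] proved that the $\mathfrak{sl}_2$ Hennings invariant is $|H_1|$ times the $SO(3)$ WRT invariant. Chen, Yu and Zhang [4] treated $SU(2)$ and simplified a key lemma. Both proofs use the structure of the center of the quantum group. De Renzi, Geer and Patureau-Mirand [5] identified CGP invariants at $\omega=0$ with renormalized Hennings invariants, at roots of unity of odd order. Together, [3] and [5] give an analogue of Theorem C at those roots for $T=\emptyset$ and $\omega=0$.

**What is new.** Our proof of Theorem A needs none of parts 1–4. It computes a single sum in which every term has a finite limit, and the factor $f$ appears as $\lim_{t\to0}\sin(\pi ft)/\sin(\pi t)$. Theorems A and B are proved in Sections 3 and 4. Section 5 applies the same two lemmas inductively to prove Theorem C, for which I know no earlier proof.

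Sliding an auxiliary unknot, varying colors and cohomology classes continuously, and passing to submodules and quotients are ideas from [1, 2]. The Hopf link formula is standard [6], and treating one surgery component at a time occurs in [3]. From [2] we take only definitions.

## 2. Definitions and standard facts

Put $q^x=e^{i\pi x/r}$, $\{x\}=q^x-q^{-x}$ and $H_r=\{1-r,3-r,\dots,r-1\}$.

**Modules.** Colors are finite-dimensional weight modules over unrolled quantum $\mathfrak{sl}_2$, which form a ribbon category [1, 6]. The quantum trace is $\operatorname{tr}(q^{(1-r)H}\,\cdot\,)$. The braiding is the flip composed with
$$R=q^{H\otimes H/2}\sum_{n=0}^{r-1}c_n\,E^n\otimes F^n,$$
where the $c_n$ are constants and $c_0=1$. A module has *degree* $g\in\mathbb C/2\mathbb Z$ if all its weights are congruent to $g$.

For $\alpha\in\mathbb C$, the module $V_\alpha$ has basis $v_0,\dots,v_{r-1}$, with
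$$Hv_i=(\alpha+r-1-2i)v_i,\qquad Fv_i=v_{i+1},\qquad Ev_i=\frac{\{i\}\{i-\alpha\}}{\{1\}^2}v_{i-1}.$$
It has degree $\alpha+r-1$ and quantum dimension $0$. Its endomorphisms are scalars, because its one-dimensional top weight space generates it. If $\alpha+\beta\notin\mathbb Z$, then
$$V_\beta\otimes V_\alpha\cong\bigoplus_{h\in H_r}V_{\alpha+\beta+h},\tag{1}$$
and the summands are simple and pairwise non-isomorphic [1].

For $0\le j\le r-2$, let $S_j$ be the simple module of highest weight $j$. Its quantum dimension is $\delta_j=(-1)^j\{j+1\}/\{1\}\ne0$. For $0<k<r$ we have $Ev_k=0$ in $V_k$ and $Ev_{r-k}=0$ in $V_{-k}$. Hence
$$S_{r-1-k}\ \text{ is a submodule of }V_k\text{ and a quotient of }V_{-k}.\tag{2}$$
In particular, the trivial module $S_0$ is a quotient of $V_{1-r}$.

**Tangles.** Let $\mathcal F$ be the Reshetikhin–Turaev functor. Tangles may contain closed colored ribbon graphs. If $X$ is a $(1,1)$-tangle with ends colored by $V_\alpha$, write $\mathcal F(X)=\langle X\rangle\,\mathrm{Id}$. Two properties are immediate.

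* *Continuity.* In the bases $v_i$, the matrix of a tangle is continuous in the parameters $\alpha$ of the strands that meet no coupon. Indeed, this holds for crossings, cups and caps.
* *Naturality.* If a tangle acts as $z\,\mathrm{Id}$, it still does when the color of a strand running from bottom to top is replaced by a submodule or quotient. To see this, move the inclusion or projection along the strand.

**The invariants $\mathsf N$ and $\mathsf N^0$.** For $\alpha\notin\mathbb Z$ put
$$\mathsf d(\alpha)=(-1)^{r-1}\frac{r\{\alpha\}}{\{r\alpha\}},\qquad \Omega_\alpha=\sum_{h\in H_r}\mathsf d(\alpha+h)\,V_{\alpha+h}.$$
The formal color $\Omega_\alpha$ has degree $\alpha$. If cutting a closed graph $\Gamma$ at an edge colored by such a $V_\alpha$ gives the tangle $X$, put $\mathcal F'(\Gamma)=\mathsf d(\alpha)\langle X\rangle$. This does not depend on the cut [6].

A *compatible triple* $(M,T,\omega)$ consists of a 3-manifold, a colored ribbon graph in it, and a class $\omega\in H^1(M\setminus T;\mathbb C/2\mathbb Z)$ whose value on the meridian of each edge is the degree of its color.

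Present $M$ by surgery on $L=L_1\cup\dots\cup L_n$, with meridians $m_i$ and linking matrix $B$. Then $\omega$ is a class on $S^3\setminus(L\cup T)$ that vanishes on the framing longitudes of $L$. If $B$ has $p$ positive and $s$ negative eigenvalues, put $\Delta_L=\Delta_+^p\Delta_-^s$. Here $\Delta_\pm$ are the nonzero constants of [1], whose values we will not need.

The presentation is *computable* if no $\omega(m_i)$ is integral and, in case $L=\emptyset$, the value $\mathcal F'(T)$ is defined. For such a presentation, color $L_i$ by any $\Omega_\alpha$ of degree $\omega(m_i)$. The construction of [1] shows that
$$\mathsf N(M,T,\omega)=\mathcal F'(L\cup T)/\Delta_L$$
depends only on the triple.

For an arbitrary compatible triple, $\mathsf N^0(M,T,\omega)$ is defined by adding to $T$ a split unknot colored by $V_\beta$, evaluating $\mathsf N$, and dividing by $\mathsf d(\beta)$. The result is independent of $\beta\notin\mathbb Z$ [1]. In particular $\mathsf N^0(S^3,T,\omega)=\mathcal F(T)$.

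**The invariant WRT.** For $e\in\{0,1\}$ put
$$I_e=\{j: 0\le j\le r-2,\ j\equiv e \bmod 2\},\qquad \Omega^{RT}_e=\sum_{j\in I_e}\delta_jS_j .$$
When $\omega$ takes values in $\mathbb Z/2\mathbb Z$, let $L^{RT}$ be $L$ with each $L_i$ colored by $\Omega^{RT}_{\omega(m_i)}$. Let $D_\pm$ be the value of $\mathcal F$ on the $\pm1$-framed unknot colored by $\Omega_0^{RT}$. The refined invariant of Kirby–Melvin [7] and Blanchet [8], in the form used in [2], is
$$\mathrm{WRT}(M,T,\omega)=\frac{\mathcal F(L^{RT}\cup T)}{D_+^pD_-^s}.$$

## 3. Two lemmas

Write $J_V$ for a knot $J$ colored by $V$. The first lemma computes $\mathsf N^0$ without the auxiliary unknot.

**Lemma 1.** *Let $L$ present $M$, and let $J$ be a framed oriented knot disjoint from $L\cup T$. Suppose that $(M,T\cup J_{V_{a+ct}},\omega_t)$ is a family of compatible triples with*
$$\omega_t(m_i)=g_i+tx_i,\qquad x_i\ne0\ \text{ for all } i.$$
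*For small $t\neq0$, color $L_i$ by $\Omega_{g_i+tx_i}$ and cut $J$ open to obtain a $(1,1)$-tangle $X_t$. Then $z=\lim_{t\to0}\langle X_t\rangle$ exists, and for every submodule or quotient $S$ of $V_a$,*
$$\Delta_L\,\mathsf N^0(M,T\cup J_S,\omega_0)=z\operatorname{qdim}S .$$

*Proof.* Choose $\beta$ so that none of $\beta$, $\beta+a$, $\beta-g_i$ is an integer, and put $b=\beta+r-1$. Place a vertical strand colored by $V_\beta$ to the left of $X_t$, and slide it once over each $L_i$. This gives a $(2,2)$-tangle $Y_t$ in which $L_i$ has color $\Omega_{g_i-b+tx_i}$. These colors have no pole at $t=0$, so $\mathcal F(Y_t)$ is defined and continuous there.

For small $t\ne0$ the slides do not change the operator:
$$\mathcal F(Y_t)=\langle X_t\rangle\,\mathrm{Id}_{V_\beta\otimes V_{a+ct}}.\tag{3}$$
Indeed, both sides act by scalars on each summand $V_\mu$ in (1). Close the tangles before and after the slides, using coupons for the inclusion and projection of $V_\mu$. We get computable presentations of the same triple with the same surgery link, so their values under $\mathcal F'$ agree. These values are the two scalars multiplied by $\mathsf d(\mu)\neq0$.

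Letting $t\to0$ in (3) shows that $z$ exists and $\mathcal F(Y_0)=z\,\mathrm{Id}$. By naturality this remains true when $J$ is recolored by $S$. Now close both strands. The result is a computable presentation of $(M,T\cup J_S,\omega_0)$ with a split $V_\beta$-colored unknot added. Its value under $\mathcal F'$ is $\mathsf d(\beta)\,z\operatorname{qdim}S$, as required. ∎

The second lemma is the only calculation.

**Lemma 2.** *Let $e\in\{0,1\}$ and $f\in\mathbb Q$. Let $K$ be a knot component of a closed graph in $S^3$ whose other colors may depend on $t$. For $k\in e+H_r$, let $z_k(t)$ be the scalar obtained by coloring $K$ with $V_{k+t}$ and cutting it open. Suppose that the limits $z_k=\lim_{t\to0}z_k(t)$ exist, and that $z_k=z_{-k}$ when $0<k<r$.*

*Color $K$ by $\Omega_{e+t}$, add a $0$-framed positive meridian of $K$ colored by $V_{1-r-ft}$, and cut this meridian open to obtain $X_t$. Then*
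$$\lim_{t\to0}\langle X_t\rangle=r\{1\}f\sum_{j\in I_e}\delta_j^2\,z_{r-1-j}.$$

*Proof.* Put $\gamma=1-r-ft$. A positive meridian colored by $V_\alpha$ acts on a strand colored by $V_\gamma$ as the scalar
$$\sum_{w\in\alpha+H_r}q^{\gamma w}=q^{\alpha\gamma}\frac{\{r\gamma\}}{\{\gamma\}}.$$
To check this, evaluate on $v_0\in V_\gamma$. Only the diagonal parts of the two $R$-matrices contribute to the trace over $V_\alpha$, and a vector of weight $w$ contributes $q^{(\gamma+r-1)w}q^{(1-r)w}$.

The tangle $X_t$ is this open Hopf link with the $(1,1)$-tangle of $K$ inserted in its closed component. Hence
$$\langle X_t\rangle=\sum_{k\in e+H_r}\mathsf d(k+t)\,q^{(k+t)\gamma}\frac{\{r\gamma\}}{\{\gamma\}}\,z_k(t).$$
Since $q^r=-1$, we have $\{\gamma\}\to-\{1\}$, $\ q^{(k+t)\gamma}\to(-1)^kq^k$, and
$$\mathsf d(k+t)\{r\gamma\}=(-1)^{k+1}r\{k+t\}\frac{\sin\pi ft}{\sin \pi t}\longrightarrow(-1)^{k+1}rf\{k\}.$$
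Therefore
$$\lim_{t\to0}\langle X_t\rangle=\frac{rf}{\{1\}}\sum_{k\in e+H_r}\{k\}\,q^k z_k .$$
The terms $k=0$ and $k=r$, if present, vanish. The others occur in pairs $\pm k$ with $0<k<r$, and each pair contributes $\{k\}^2z_k$ to the sum. Finally, $j=r-1-k$ runs over $I_e$, and $\{k\}^2=\{1\}^2\delta_j^2$. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Let $e\in\{0,1\}$ be the value of $\omega$ on the meridian of $K$. Add a $0$-framed positive meridian $J$ of $K$ and color it by $V_{1-r-ft}$, which has degree $-ft$. Give $K$ the degree $e+t$. The longitude of $K$ then has value $f(e+t)-ft=fe\equiv0\bmod2$, so this is a family of compatible triples.

Apply Lemma 1 with $S=S_0$, and erase the trivially colored knot $J$. This gives
$$\Delta_{\operatorname{sign}f}\,\mathsf N^0(M,\emptyset,\omega)=\lim_{t\to0}\langle X_t\rangle,$$
where $X_t$ is the tangle of Lemma 2.

By continuity, the limits $z_k$ in Lemma 2 exist. By (2) and naturality, for $0<k<r$ both $z_k$ and $z_{-k}$ equal the scalar of the cut knot $K$ on $S_{r-1-k}$. Thus $\delta_jz_{r-1-j}=\mathcal F(K_{S_j})$, and Lemma 2 gives
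$$\Delta_{\operatorname{sign}f}\,\mathsf N^0(M,\emptyset,\omega)=r\{1\}f\,\mathcal F(K^{RT}).\tag{4}$$
For the $\pm1$-framed unknot we have $M=S^3$ and $\mathsf N^0=1$, so (4) reads
$$\Delta_\pm=\pm r\{1\}D_\pm .\tag{5}$$
Divide (4) by (5), with the sign of $f$. ∎

Below we use the standard fact that handle slides and orientation reversals of $L$ realize every integral change of basis for $B$.

**Proof of Theorem B.** The matrix $B$ has a primitive integral null vector. After a change of basis, we may assume it is $(1,\dots,1)$. Let $J$ be a split unknot colored by $V_{1-r}$. Then $\omega_t(m_i)=\omega(m_i)+t$ defines a family as in Lemma 1, with $c=0$.

Here $\langle X_t\rangle=\mathcal F(L\cup T)$. This is zero, since cutting $L_1$ writes each term as a scalar times some $\operatorname{qdim}V_\alpha=0$. Lemma 1 with $S=S_0$ gives $\mathsf N^0(M,T,\omega)=0$. ∎

## 5. Proof of Theorem C

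By Theorem B we may assume $\det B\ne0$. Choose $L$ so that all leading principal minors of $B$ are nonzero. To do so, diagonalize $B$ over $\mathbb Q$ and take a basis of $\mathbb Z^n$ adapted to the resulting flag of nondegenerate subspaces.

We prove by induction on $n$ that, for every such $L$ and all $T,\omega$ as in the theorem,
$$\Delta_L\,\mathsf N^0(M,T,\omega)=(r\{1\})^n\det B\cdot\mathcal F(L^{RT}\cup T).\tag{6}$$
This suffices, because (5) gives $\Delta_L=(-1)^s(r\{1\})^nD_+^pD_-^s$, and $(-1)^s\det B=|H_1(M)|$.

For $n=0$, equation (6) says $\mathsf N^0(S^3,T,\omega)=\mathcal F(T)$, which holds by definition.

For $n>0$, put $K=L_n$ and $e=\omega(m_n)\in\{0,1\}$. Let $L'=L\setminus K$ have linking matrix $B'$ and present $M'$. Since $B'$ is invertible, there is $x\in\mathbb Q^n$ with
$$x_n=1,\qquad Bx=(0,\dots,0,f),\qquad f=\det B/\det B'.$$
We claim the surgery formula
$$\Delta_L\,\mathsf N^0(M,T,\omega)=r\{1\}f\sum_{j\in I_e}\delta_j\,\Delta_{L'}\,\mathsf N^0(M',T\cup K_{S_j},\omega).\tag{7}$$
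On the right, $\omega$ is restricted to $M'\setminus(T\cup K)\subset M\setminus T$. Applying the induction hypothesis to each term of (7) gives (6), so it remains to prove (7).

Sliding $K$ over $L_i$, for $i<n$, is an isotopy of $K$ in $M'\setminus T$. It changes neither $f$ nor either side of (7). It changes $x_i$ by $\pm1$ and fixes the other coordinates of $x$. In proving (7) we may therefore assume that every $x_i$ is nonzero.

Let $g_i\in\{0,1\}$ represent $\omega(m_i)$, and give $L_i$ the degree $g_i+tx_i$. Since $Bx=(0,\dots,0,f)$, the longitudes of $L'$ still have value $0$, while the longitude of $K$ has value $ft$. We now apply Lemma 1 twice.

First apply it in $M'$, with $J=K$ colored by $V_{k+t}$ for $k\in e+H_r$. It shows that the limits $z_k$ of Lemma 2 exist for the graph $L\cup T$. By (2), for $0<k<r$ and $j=r-1-k$, it also gives
$$\delta_jz_k=\Delta_{L'}\,\mathsf N^0(M',T\cup K_{S_j},\omega)=\delta_jz_{-k}.\tag{8}$$
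In particular $z_k=z_{-k}$, so the hypotheses of Lemma 2 hold.

Next apply Lemma 1 in $M$, with $J$ a $0$-framed positive meridian of $K$ colored by $V_{1-r-ft}$. Its degree $-ft$ cancels the value $ft$ on the longitude of $K$, so the triples are compatible. Taking $S=S_0$ identifies the left side of (7) with the limit computed in Lemma 2. By (8), that limit is the right side of (7). ∎
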